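# A Short Proof of Asymptotic Optimality for Game Theoretic Channel Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract**—We consider $N$ users who divide $N$ frequency-selective channels among themselves through the game of Bistritz and Leshem, in which each user seeks the least interference among his $M$ best channels. Their main theorem states that, for $m$-dependent fading with an exponentially-dominated tail and $M=(m+1)(e+\varepsilon)\ln N$, the pure price of anarchy tends to one in probability. We give a short, self-contained proof. It rests on one bound for the probability that the $M$ best channels of a user miss a given set. A single union bound then shows that an equilibrium exists and that all equilibria are almost free of collisions. No auxiliary random graph, random matching theorem or quantile asymptotics is needed. The proof also lowers the constant $e$ to $2$ and gives a rate of convergence.

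**Index Terms**—Channel allocation, price of anarchy, random games, $m$-dependence, Hall's theorem.

## I. Introduction

In a large wireless network, collecting all the channel gains in one place can take longer than the gains stay valid. One alternative is to give every device a utility that it can evaluate from its own measurements, and let the devices settle in a pure Nash equilibrium (PNE). Nobody controls which equilibrium is reached, so such a design is judged by its worst one. The ratio between the optimal performance and that of the worst PNE is the pure price of anarchy (PPoA) [4].

Bistritz and Leshem [1] gave a design of this kind for $N$ users and $N$ resource elements (REs). In their M Frequency-Selective Interference Game (M-FSIG), each user lists the $M$ REs with the largest direct gains and picks the listed RE with the least interference. Their main theorem says that the PPoA tends to one when $M=(m+1)(e+\varepsilon)\ln N$, where $m$ is the range of dependence between the gains of a user.

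Three facts lie behind the theorem: a PNE exists, few users share an RE in any PNE, and every listed RE is almost as good as the best one. In [1] these take four appendices and the Erdős–Rényi theorem on random matchings. We derive all three from one moment inequality.

### A. Contributions of This Paper

*1) Equilibrium Analysis:* A PNE exists as soon as the users can be matched to distinct REs from their lists. For independent gains the lists are uniformly random sets. The conference version [2] of [1] handles this case by quoting a theorem of Frieze and Melsted [5]. The later paper [3] handles it directly for $M\ge(2+\varepsilon)\ln N$, in the manner of Erdős and Rényi [6].

For dependent gains the lists are not uniform. The proof in [1] therefore builds $m+1$ auxiliary Erdős–Rényi graphs by thresholding, applies the matching theorem of [6] to each, and embeds their union in the graph of the lists. A separate argument controls the users who share an RE.

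We work with the lists themselves. Our main step, Lemma III.3, shows that a list misses a given set $T$ of REs with probability at most

$$\exp\left(-(1-o(1))\frac{M|T|}{(m+1)N}\right),$$

uniformly in $T$. The corresponding bound in [1, App. D] loses a factor of $e$ in the exponent and carries an additive error. This makes it too weak for a plain union bound over the violations of Hall's condition. With the new bound, one short union bound gives both the existence and the structure of the equilibria.

*2) Rate Analysis:* In [1], the $M$-th best gain is compared with the best one through asymptotics of the quantile function and separate lemmas on extreme and intermediate order statistics. We only locate the tail probability of each listed gain between two powers of $N$. This fixes the gain up to a constant factor, and hence the rate up to an additive constant.

Several ingredients are borrowed. Splitting an $m$-dependent sequence into residue classes goes back to Hoeffding [7] and is used throughout [1]. Recombining the classes by Hölder's inequality is a known device [8], [9], of which Lemma A.1 is a conditional form. Counting violations of Hall's condition is the method of [6], and comparing the sharing users with the empty REs is an idea of [1]. To our knowledge, Lemma III.3 and the resulting merger of the two arguments are new. The only results used without proof are Hall's theorem and the inequalities of Hölder and Markov.

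### B. Outline

Section II describes the model. Section III proves the main theorem from one result on equilibria and one on rates, and Section IV concludes. Appendices A and B contain the probability estimates. Appendix C, which is not part of the proof, shows that the user strengths cannot be arbitrary.

## II. System Model

There are $N$ transmitter-receiver pairs, called users, and $K=N$ REs. The gain from transmitter $n'$ to receiver $n$ on RE $k$ is $h_{n',n,k}$. User $n$ transmits with power $P_n>0$, and the noise variance is $N_0>0$. Constants do not depend on $n$ or $N$. We write w.h.p. for "with probability tending to one as $N\to\infty$".

### A. Channel Gain Assumptions

The cross gains may be any nonzero numbers. We write the direct gains as $|h_{n,n,k}|=\sqrt{g_n}\,X_{n,k}$, where $g_n>0$ is a deterministic scale.

**Definition II.1.** Fix an integer $m\ge0$. The channel is *$m$-dependent* if:

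1. The vectors $(X_{n,1},\dots,X_{n,N})$, for $n=1,\dots,N$, are independent.
2. For each $n$, the $X_{n,k}$ have a common continuous tail function $G_n(x)=\Pr(X_{n,k}>x)$.
3. For each $n$, any family of the $X_{n,k}$ whose indices are pairwise more than $m$ apart is independent.

Independence means mutual independence, as it does in the proofs of [1]. Part 3 follows from the usual notion of $m$-dependence. Gains with nearby indices may be equal.

A law has an *exponentially-dominated tail* [1] if its tail function is continuous and asymptotic to $\alpha x^\beta e^{-\lambda x^\gamma}$, for some $\alpha,\lambda,\gamma>0$ and real $\beta$. We need less than this.

**Definition II.2.** The tails are *regular* if there are a constant $A\ge1$ and exponents $\gamma_n\in[1/A,A]$ such that

$$x^{\gamma_n}/A\le-\ln G_n(x)\le Ax^{\gamma_n}\qquad\text{for all }n\text{ and all }x\ge A.\tag{1}$$

In [1, Sec. V-B], the normalized gains all follow one law with an exponentially-dominated tail. Then $-\ln G_n(x)/x^\gamma\to\lambda$, so (1) holds. Condition (1) also allows different users to have different laws.

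### B. Performance

In an allocation $\mathbf a$, user $n$ transmits on RE $a_n$. The interference he measures on RE $k$ is

$$I_{n,k}(\mathbf a)=\sum_{n'\ne n:\ a_{n'}=k}P_{n'}|h_{n',n,k}|^2 .$$

The objective is the weighted sum-rate

$$W(\mathbf a)=\sum_{n=1}^N w_n\log_2\left(1+\frac{P_n|h_{n,n,a_n}|^2}{N_0+I_{n,a_n}(\mathbf a)}\right),$$

where the weights lie between positive constants $w_{\min}$ and $w_{\max}$.

**Definition II.3.** Let $s_n=P_ng_n/N_0$. The *nominal rate* of user $n$ is

$$\rho_n=\log_2\left(1+s_n(\ln N)^{2/\gamma_n}\right),$$

and $\bar\rho$ is the average of the $\rho_n$. The users are *balanced* if $\bar\rho\to\infty$ and $\max_n\rho_n=O(\bar\rho)$.

If the signal-to-noise scales $s_n$ lie between two positive constants, every $\rho_n$ has order $\ln\ln N$, and the users are balanced.

The theorem in [1] is stated without a condition on the $s_n$, but its proof uses a stronger one than ours. The last limit in [1, App. C] neglects the logarithm of the ratio between the scales of the weakest and strongest users, next to a rate that tends to infinity. This requires the $\rho_n$ to diverge and be asymptotically equal. Appendix C below shows that some condition on the $s_n$ is necessary.

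## III. Every Equilibrium of the M-FSIG is Asymptotically Optimal

**Definition III.1** (M-FSIG [1]). Let $b_n$ be the $M$-th largest of $|h_{n,n,1}|,\dots,|h_{n,n,N}|$. The *list* of user $n$ is $\mathcal M_n=\{k:|h_{n,n,k}|\ge b_n\}$. His utility is

$$u_n(\mathbf a)=\begin{cases}\log_2\left(1+\dfrac{P_nb_n^2}{N_0+I_{n,a_n}(\mathbf a)}\right),&a_n\in\mathcal M_n,\\[2mm]0,&\text{otherwise.}\end{cases}$$

A PNE is an allocation in which no user can raise his utility by changing his RE. With $\mathcal P_e$ denoting the set of PNE,

$$\mathrm{PPoA}=\frac{\max_{\mathbf a}W(\mathbf a)}{\min_{\mathbf a\in\mathcal P_e}W(\mathbf a)}.$$

Almost surely $b_n>0$. An allocation is therefore a PNE exactly when each user is on a listed RE that has the least interference among his listed REs. A *sharing user* is one whose RE is also used by someone else.

**Theorem III.2** (Main Theorem). *Let the channel be $m$-dependent, with regular tails and balanced users. Fix $\varepsilon>0$ and $\mu<1$, and let $M$ be an integer with*

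$$(2+\varepsilon)(m+1)\ln N\le M\le N^\mu .$$

*Then there is a constant $C$ such that w.h.p. the M-FSIG has a PNE and*

$$1\le\mathrm{PPoA}\le1+C\left(\frac1{\bar\rho}+\frac1{\sqrt M}\right).$$

*In particular, $\mathrm{PPoA}\to1$ in probability.*

The range of $M$ includes the value $(m+1)(e+\varepsilon)\ln N$ of [1], rounded in either direction.

*Proof:* By Theorems III.4 and III.5 below, the following hold w.h.p.:

- A PNE exists, and every PNE has $O(N/\sqrt M)$ sharing users.
- The interference-free rate of each user $n$ on each of his listed REs is within a constant $B$ of $\rho_n$.

Put $W_0=\sum_nw_n\rho_n$, so that $W_0\ge w_{\min}N\bar\rho$. No user can exceed the interference-free rate of his best RE, which is listed. Hence

$$\max_{\mathbf a}W(\mathbf a)\le W_0+w_{\max}NB.$$

Let $\mathbf a^*$ be any PNE, with set of sharing users $S$. Every other user is alone on a listed RE, so

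$$W(\mathbf a^*)\ge\sum_{n\notin S}w_n(\rho_n-B)\ge W_0-w_{\max}\Big(NB+|S|\max_n\rho_n\Big).$$

Since the users are balanced, both bounds equal $W_0\big(1+O(1/\bar\rho+1/\sqrt M)\big)$. ∎

From now on we write

$$r=m+1,\qquad L=M/r.$$

### A. Existence and Structure of the Equilibria

For independent gains, a list misses a set $T$ with probability $\binom{N-|T|}{M}/\binom NM\le e^{-M|T|/N}$. The next lemma says that dependence essentially only replaces $M$ by $L$.

**Lemma III.3.** *Let the channel be $m$-dependent and fix $\theta\in(0,1)$. There is $M_0=M_0(m,\theta)$ such that, if $M_0\le M\le N$, then for every user $n$ and every set $T$ of REs,*

$$\Pr(\mathcal M_n\cap T=\emptyset)\le\exp\left(-\theta^2L\,|T|/N\right).$$

*Proof:* See Appendix A. ∎

We also use Hall's theorem [10]: finite sets $\mathcal M_1,\dots,\mathcal M_N$ have distinct representatives if and only if $|\bigcup_{n\in S}\mathcal M_n|\ge|S|$ for every set $S$ of indices.

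**Theorem III.4.** *Let the channel be $m$-dependent and let $(2+\varepsilon)r\ln N\le M\le N$. Then w.h.p.:*

1. *The users can be assigned distinct listed REs, and such an allocation is a PNE.*
2. *Every PNE has $O(N/\sqrt M)$ sharing users.*

*Proof:* Fix $\theta<1$ so close to one that $\Lambda=\theta^2L\ge(2+\varepsilon/2)\ln N$. Put $\delta=2/\sqrt\Lambda$, which tends to zero.

For a set $S$ of users and a set $T$ of REs, call $(S,T)$ a *gap* if no user in $S$ lists an RE in $T$. The lists are independent, so for large $N$ Lemma III.3 gives

$$\Pr\big((S,T)\text{ is a gap}\big)\le e^{-\Lambda|S||T|/N}.$$

Consider two kinds of pairs:

- **(a)** $|S|,|T|\ge\delta N$. There are at most $4^N$ such pairs.
- **(b)** $|S|+|T|=N+1$, and the smaller set has size $u<\delta N$. For each $u\ge1$ there are at most $2\binom Nu\binom N{u-1}\le2N^{2u}$ such pairs. The larger set has size at least $(1-\delta)N$.

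The probability that some pair of either kind is a gap is at most

$$4^Ne^{-4N}+2\sum_{u\ge1}\left(N^2e^{-(1-\delta)\Lambda}\right)^u .$$

This tends to zero, because $N^2e^{-(1-\delta)\Lambda}\le N^{2-(1-\delta)(2+\varepsilon/2)}\to0$. Assume from now on that no such gap exists.

If Hall's condition failed for a set $S$, some $N+1-|S|$ REs would lie outside all the lists of $S$. This would be a gap of kind (a) or (b). So the lists have distinct representatives. In the resulting allocation every user is on a listed RE with no interference, so it is a PNE.

Now take any PNE. Let $S$ be its sharing users and $T$ its empty REs. The users of $S$ occupy at most $|S|/2$ REs, and there are as many REs as users, so $|T|\ge|S|/2$. A sharing user would move to an empty RE if he listed one, so $(S,T)$ is a gap. It is not of kind (a), and hence $|S|<2\delta N=O(N/\sqrt M)$. ∎

### B. Rates on the Listed REs

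It remains to compare the listed REs with each other. Up to a bounded number of bits, they are all equally good.

**Theorem III.5.** *Let the channel be $m$-dependent with regular tails, and let $2r\ln N\le M\le N^\mu$ for a fixed $\mu<1$. There is a constant $B$ such that w.h.p.*

$$\left|\log_2\left(1+\frac{P_n|h_{n,n,k}|^2}{N_0}\right)-\rho_n\right|\le B\qquad\text{for all }n\text{ and all }k\in\mathcal M_n .$$

*Proof:* See Appendix B. ∎

## IV. Conclusion

We proved the asymptotic optimality of the M-FSIG by excluding gaps between users and REs. A failure of Hall's condition produces a gap, and so does an equilibrium with many sharing users. One estimate on a single list therefore rules out both. For signal-to-noise scales between two positive constants, the PPoA is w.h.p. $1+O(1/\ln\ln N)$. We do not claim that the constant $2$ in the bound on $M$ is the best possible.

## Appendix A: Proof of the Bound on a Single List

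Fix a user $n$ and put $U_k=G_n(X_{n,k})$, so that a small $U_k$ means a good RE. The $U_k$ are uniform on $[0,1]$ and inherit Part 3 of Definition II.1.

The function $G_n$ is non-increasing, and only countably many values are taken by it more than once. So, almost surely, $X_{n,i}>X_{n,k}$ if and only if $U_i<U_k$. Consequently, even in the presence of ties,

$$k\notin\mathcal M_n\iff\#\{i:U_i<U_k\}\ge M.\tag{2}$$

**Lemma A.1.** *Let $z_1,\dots,z_N\ge0$. Let $V$ be either a constant in $[0,1]$, or $V=U_k$ for an index $k$ such that $z_i=1$ whenever $|i-k|\le m$. Then $\Pi=\prod_{i:\,U_i<V}z_i^{1/r}$ satisfies*

$$\mathbb E[\Pi\mid V]\le\exp\left(\frac Vr\sum_{i=1}^N(z_i-1)\right).$$

*Proof:* Split the indices with $z_i\ne1$ into their residue classes $C_1,\dots,C_r$ modulo $r$. Apply Part 3 of Definition II.1 to $C_j$, or to $C_j\cup\{k\}$ when $V=U_k$. It shows that, given $V$, the variables $U_i$ with $i\in C_j$ are independent and uniform. Hence $\Pi_j=\prod_{i\in C_j:\,U_i<V}z_i$ satisfies

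$$\mathbb E[\Pi_j\mid V]=\prod_{i\in C_j}\big(1+V(z_i-1)\big)\le\exp\Big(V\sum_{i\in C_j}(z_i-1)\Big).$$

Since $\Pi=\prod_j\Pi_j^{1/r}$, Hölder's inequality gives $\mathbb E[\Pi\mid V]\le\prod_j\mathbb E[\Pi_j\mid V]^{1/r}$. ∎

If a list misses $T$, then either the best RE of $T$ is poor, or it is good and is still beaten $M$ times. Conditioning on its value shows that the second possibility contributes only a multiplicative error.

*Proof of Lemma III.3:* Put

$$\tau=|T|/N,\qquad p=\theta M/N,\qquad x=p|T|/r=\theta L\tau .$$

Lemma A.1 with $V=p$, $z_i=0$ on $T$ and $z_i=1$ elsewhere gives

$$\Pr(U_k\ge p\text{ for all }k\in T)\le e^{-x}.\tag{3}$$

For $k\in T$, let $E_k$ be the event that at least $M$ indices $i$ have $U_i<U_k$, and none of them is in $T$. Suppose that the list misses $T$ and the event in (3) fails. Then an index $k\in T$ with the smallest $U_k$ has $U_k<p$, and $E_k$ occurs by (2).

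To bound the probability of $E_k$, put $z=e^\tau/\theta>1$ and apply Lemma A.1 with $V=U_k$ and

$$z_i=\begin{cases}1,&|i-k|\le m,\\0,&|i-k|>m,\ i\in T,\\z,&|i-k|>m,\ i\notin T.\end{cases}$$

Since $e^\tau(1-\tau)\le1$,

$$\sum_i(z_i-1)\le2r+z(1-\tau)N-N\le2r+(1/\theta-1)N .$$

So $\mathbb E[\Pi\mid U_k]\le e^{2+(1-\theta)L}$ whenever $U_k<p$.

On $E_k$, the product $\Pi$ has no zero factor, and at least $M-2m$ of its factors equal $z^{1/r}$. Thus $\Pi\ge z^{L-2}$ on $E_k$. For $U_k<p$, Markov's inequality and $z^2\le e^2/\theta^2$ give

$$\Pr(E_k\mid U_k)\le z^{2-L}e^{2+(1-\theta)L}\le\eta\,e^{-L\tau}\le\eta\,e^{-x},\qquad\text{where }\ \eta=\frac{e^4}{\theta^2}\left(\theta e^{1-\theta}\right)^L .$$

Multiply by $\Pr(U_k<p)=p$, sum over $k\in T$, and add (3). Since $p|T|=rx$, we get

$$\Pr(\mathcal M_n\cap T=\emptyset)\le(1+r\eta x)\,e^{-x}\le e^{-(1-r\eta)x}.$$

Finally, $\theta e^{1-\theta}<1$. So $1-r\eta\ge\theta$ once $M$ exceeds a bound that depends only on $m$ and $\theta$. ∎

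## Appendix B: Proof of the Bound on the Rates

*Proof of Theorem III.5:* Write $U_{n,k}=G_n(X_{n,k})$, and let $N$ be large. Let $Z_n$ count the REs with $U_{n,k}<4M/N$. Lemma A.1 with $V=4M/N$ and all $z_i=1/2$ gives $\mathbb E\,2^{-Z_n/r}\le e^{-2L}$. Hence

$$\Pr(Z_n<M)\le2^Le^{-2L}\le e^{-L}\le N^{-2}.$$

If $Z_n\ge M$, then by (2) every listed RE has $U_{n,k}<4M/N$. Also, $\Pr(U_{n,k}<N^{-3})=N^{-3}$ for each of the $N^2$ pairs $(n,k)$. So, with probability at least $1-2/N$,

$$N^{-3}\le U_{n,k}<4M/N\le N^{-\nu}\qquad\text{for all }n\text{ and all }k\in\mathcal M_n,$$

where $\nu=(1-\mu)/2$.

By (1), $G_n(A)\ge\exp(-A^{A+1})>N^{-\nu}$, so these gains satisfy $X_{n,k}\ge A$. Applying (1) at $x=X_{n,k}$ now gives

$$\frac\nu A\le\frac{X_{n,k}^{\gamma_n}}{\ln N}\le3A .$$

Since $2/\gamma_n\le2A$, the ratio of $X_{n,k}^2$ to $(\ln N)^{2/\gamma_n}$ lies between $1/D$ and $D$, where $D=(3A/\nu)^{2A}$. The same is then true of the ratio of $1+s_nX_{n,k}^2$ to $1+s_n(\ln N)^{2/\gamma_n}$. Take $B=\log_2D$. ∎

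## Appendix C: The User Strengths Cannot Be Arbitrary

Take $m=0$, $M=\lceil3\ln N\rceil$ and $P_n=N_0=w_n=1$. Let the $X_{n,k}^2$ be independent exponential variables with mean one, which is Rayleigh fading. Let $g_n=2^{n!}$, and let every cross gain into receiver $n$ have squared magnitude $g_n$. All our assumptions hold except balance.

Replace the list of user $N$ by an independent copy $\mathcal M'$. By Theorem III.4, w.h.p. the modified lists have distinct representatives. Choose such an allocation as a function of the modified lists alone, and let $k_0\in\mathcal M'$ be the RE of user $N$. Now move user $N$ to his true best RE. Its occupant $n_1$ is uniformly distributed and independent of the modified lists.

We have $k_0\in\mathcal M_N$ with probability at most $M/N$. The probability that $n_1\ne N$ and $\mathcal M_{n_1}$ meets $\mathcal M'$ is at most $M^2/N$. So w.h.p. the only empty RE, $k_0$, is listed by neither of the two sharing users. Every other occupied RE offers them the same interference as their current one, so the allocation is a PNE.

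W.h.p. all $X_{n,k}^2\le3\ln N$, and $\max_kX_{N,k}\ge1$. In this PNE, user $N$ then has rate $O(\ln\ln N)$, and each user $n<N$ has rate at most $n!+O(\ln\ln N)$. The sum-rate is $O((N-1)!)$. Giving user $N$ his best RE alone yields at least $N!$. Hence the PPoA tends to infinity in probability.
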